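\documentclass[11pt]{amsart}

\usepackage[textheight=600pt, textwidth=445pt, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The transverse invariant of braid union binding]{A direct proof that the transverse invariant of braid union binding is nonzero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a braid about an open book with possibly disconnected binding $B$. Tovstopyat-Nelip proved that the transverse invariant $\widehat{t}(B\cup K)$ in knot Floer homology never vanishes. We give a short proof which treats all monodromies at once. After some finger moves in the Heegaard diagram defining the invariant, no nonzero nonnegative domain avoiding the basepoints begins or ends at the distinguished generator.
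\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology provides invariants of transverse links which see more than the smooth link type and the self-linking number. The one studied here is the BRAID invariant of Baldwin, Vela-Vick and V\'ertesi \cite{BVV}. It associates to a transverse link $L$ in a closed contact 3-manifold $(Y,\xi)$ a class
\[
\widehat{t}(L)\in\widehat{HFK}(-Y,L),
\]
defined by braiding $L$ about an open book which supports $\xi$. The binding of such an open book is itself transverse, and our purpose is to give a simple proof of the following theorem of Tovstopyat-Nelip.

\begin{theorem}[{\cite[Theorem 1.1]{TN}}]\label{thm:main}
Let $(B,\pi)$ be an open book supporting $(Y,\xi)$, with any number of binding components, and let $K$ be a possibly empty transverse link braided about it. Then
\[
\widehat{t}(B\cup K)\neq 0.
\]
\end{theorem}

The case $K=\emptyset$ has several precursors. Vela-Vick \cite{VV} proved that the LOSS invariant of a connected binding is nonzero. Etnyre and Vela-Vick \cite{EVV} used convex decompositions and gluing theorems to prove the analogous statement for a sutured invariant of an arbitrary binding. Baldwin and Vela-Vick \cite{BV} showed by an arcslide argument that the contact generator survives in the knot Floer homology of a fibered knot.

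The only proof of the full theorem known to us is the one in \cite{TN}. It first treats a family of model monodromies, using the Alexander grading and a case analysis of the $\mathrm{Spin}^c$ structures of generators. It then reaches all other monodromies by combining relations among Dehn twists with a comultiplication map, which counts holomorphic triangles. We replace both stages by the following statement about a single diagram.

\begin{theorem}\label{thm:domains}
The Heegaard diagram $\cH$ and generator $\x$ defining $\widehat{t}(B\cup K)$ can be chosen with the following property. Let $D$ be the domain of a Whitney disk joining $\x$ to any generator, in either direction. If $D\ge0$ and $D$ vanishes at all of the basepoints, then $D=0$.
\end{theorem}

Braiding the binding makes the $\beta$-curves spiral once around each boundary component of a page. We use finger moves to force the multiplicity of $D$ to be nondecreasing along paths parallel to these spirals. One such path at each boundary component has multiplicity zero at both ends, and this forces $D$ to vanish everywhere. Apart from the definition and invariance of $\widehat t$, the only Floer-theoretic input is that holomorphic disks have nonnegative domains.

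The closest earlier argument is Vela-Vick's \cite[Section 3]{VV}. He also excludes positive domains by following multiplicities along arcs near the binding. He does so for a connected binding whose monodromy is a product of negative boundary twists, and then appeals to naturality under contact surgery. Our braiding of the binding is the one in \cite[Section 2.6]{TN}; we derive what we need of it below. The vanishing of multiplicities on most of the boundary of the page is an observation of Honda, Kazez and Mati\'c \cite{HKM}. Constraining domains by an isotopy goes back to the winding argument of Ozsv\'ath and Szab\'o \cite[Section 5]{OS}, and finger moves were realized as isotopies of the monodromy by Plamenevskaya \cite{Pla}. What we add is the choice of finger moves in Lemma \ref{lem:fingers} and the monotonicity it gives for every monodromy.

In \cite{TN}, Theorem \ref{thm:main} is applied to braid dynamics: $\widehat t(K)\ne0$ if the binding is connected and $K$ has fractional Dehn twist coefficient greater than one. That deduction is separate from the proof of Theorem \ref{thm:main}, and we do not revisit it.

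\section{Preliminaries}

\subsection{Braids and pointed monodromies}
Let $(B,\pi)$ be an open book supporting $(Y,\xi)$, with $\pi\colon Y\sm B\to\RZ$ and with compact connected page $S$. A link in $Y\sm B$ is a \emph{braid} if it is positively transverse to every page. A \emph{pointed monodromy} is a diffeomorphism $g$ of $S$ which is the identity near $\partial S$ and preserves a finite set $P$ of interior points. Its \emph{closure} is the braid $P\times[0,1]$ in the open book with mapping torus
\[
S\times[0,1]\big/(q,1)\sim(g(q),0).
\]
An isotopy of $g$ relative to $P\cup\partial S$ does not change the closure. We write $S_\theta$ for the page $S\times\{\theta\}$.

\subsection{Knot Floer homology}\label{subsec:hfk}
We use $\mathbb{Z}_2$ coefficients. Let $\cH=(\Sigma,\bbe,\bal,\bw,\bz)$ be a weakly admissible multi-pointed Heegaard diagram for a link. The differential of $CFK^-(\cH)$ counts holomorphic disks of index one which miss $\bw$, and records their multiplicities at the points of $\bz$ by formal variables. Setting one variable for each link component to zero gives $\widehat{CFK}(\cH)$, whose homology is $\widehat{HFK}$. Setting all of the variables to zero gives a further quotient complex $\widetilde{CFK}(\cH)$, whose differential counts only disks missing $\bw\cup\bz$.

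We regard the \emph{domain} $D$ of a Whitney disk as a locally constant integer-valued function on $\Sigma\sm(\bal\cup\bbe)$. Given a coorientation of $\alpha_i$, the \emph{jump} of $D$ at a point of $\alpha_i\sm\bbe$ is the value of $D$ on the positive side minus its value on the negative side. We use two standard facts \cite[Sections 2 and 3]{OS}.
\begin{itemize}
\item[(D1)] If the disk joins generators whose components on $\alpha_i$ are $x_i$ and $y_i$, then the part of $\partial D$ in $\alpha_i$ is a 1-chain with boundary $\pm(y_i-x_i)$. Thus the jump can change along $\alpha_i$ only at $x_i$ and $y_i$.
\item[(D2)] If the disk contributes to the differential, then $D\geq0$ and $D\neq0$.
\end{itemize}

\subsection{The BRAID invariant}\label{subsec:braid}
Let $g$ be a pointed monodromy with closure $L$. A \emph{basis of arcs} is a union $\ba=\bigcup a_i$ of disjoint properly embedded arcs in $S\sm P$ cutting $S$ into disks, with exactly one point of $P$ in each disk. We call the endpoints of an arc its \emph{feet}. Let $\bb=\bigcup b_i$ be a small perturbation of $\ba$ in which the feet move in the direction of the orientation of $\partial S$, and $b_i$ crosses $a_i$ exactly once. Assuming that $g(\bb)$ is transverse to $\ba$, put
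\begin{gather*}
\Sigma=S_{1/2}\cup-S_0,\qquad \bw=P\times\{\tfrac12\},\qquad \bz=P\times\{0\},\\
\alpha_i=a_i\times\{0,\tfrac12\},\qquad \beta_i=\big(b_i\times\{\tfrac12\}\big)\cup\big(g(b_i)\times\{0\}\big).
\end{gather*}
Let $\x$ be the generator consisting of the points $x_i=(a_i\cap b_i)\times\{\frac12\}$.

\begin{theorem}[{\cite[Section 3]{BVV}}]\label{thm:BVV}
The diagram $\cH=(\Sigma,\bbe,\bal,\bw,\bz)$ is a weakly admissible diagram for $(-Y,L)$, and $\x$ is a cycle in $\widehat{CFK}(\cH)$. Up to isomorphism, the class $\widehat t(L)=[\x]$ depends only on the transverse isotopy class of $L$.
\end{theorem}

The curves cut $S_{1/2}$ into regions containing points of $\bw$ and two \emph{thin triangles} for each $i$. The \emph{base} of a thin triangle is the short interval of $\partial S$ running in the positive direction from a foot of $a_i$ to the neighboring foot of $b_i$. Hence, as in \cite{HKM}:
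\begin{itemize}
\item[(D3)] A domain which vanishes at $\bw$ vanishes on $S_{1/2}$ outside the thin triangles. In particular it vanishes on $\partial S$ outside their bases.
\end{itemize}

\subsection{Braiding the binding}\label{subsec:binding}
Near each component $C$ of $\partial S$ we use collar coordinates $(s,r)\in\RZ\times[0,2]$, where $C=\{r=0\}$ is oriented by increasing $s$. Let $A$ be the union of the annuli $\{r\le1\}$, and let $S'=\overline{S\sm A}$. Let $p_C\in\partial S'$ be the point $(0,1)$ in the collar of $C$.

Fix a smooth function $\lambda\colon[0,1]\to[0,1]$ which equals $0$ near $0$, equals $1$ near $1$, and has $\lambda'>0$ wherever $0<\lambda<1$. Define $\tau\colon S\to S$ to be the identity on $S'$ and
\[
\tau(s,r)=(s+\lambda(r),r)\quad\text{on }A.
\]
This is a right-handed Dehn twist about every boundary component.

\begin{lemma}\label{lem:binding}
For suitable collars, $B\cup K$ is transversely isotopic to the closure of a pointed monodromy $\tau\circ h$, where $h$ is the identity on $A$ and the marked points in $A$ are exactly the points $p_C$.
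\end{lemma}

\begin{proof}
Near each component $C$ of $B$ take coordinates $(s,re^{2\pi i\theta})\in\RZ\times\mathbb{C}$ in which the fibration is $\theta$. As $\rho\to0$, the curves
\[
C_\rho(\theta)=(\theta,\rho e^{2\pi i\theta})
\]
converge in $C^1$ to the transverse knot $C_0=C$. After rescaling $r$, we may therefore assume that $C_\rho$ is transverse for $0\le\rho\le1$, and that the tubes $\{r\le2\}$ miss $K$ and each other. So $B\cup K$ is transversely isotopic to the braid formed by $K$ and the curves $C_1$.

Choose a vector field $V$ on $Y\sm B$ with $d\pi(V)=1$ which is tangent to $K$ and equals $\partial_\theta$ on the tubes. Its return map $g$ is a pointed monodromy with closure $K$, and is the identity on the collars. Extend $\lambda$ to $[0,2]$ by $\lambda(2-r)=\lambda(r)$. Let $f_\theta(s,r)=(s+\theta\lambda(r),r)$ on the collars, and let $f_\theta$ be the identity elsewhere. Then $C_1$ meets $S_\theta$ at $f_\theta(p_C)$. The map $(q,\theta)\mapsto(f_\theta(q),\theta)$ thus identifies the closure of $g\circ f_1$, with the $p_C$ as additional marked points, with our braid. Since $g\circ f_1=\tau$ on $A$, we may take $h=\tau^{-1}\circ g\circ f_1$.
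\end{proof}

\section{The transverse invariant of braid union binding}

In this section we choose the diagram, and then prove Theorems \ref{thm:domains} and \ref{thm:main}. Let $\tau\circ h$ be as in Lemma \ref{lem:binding}, with marked points $P\subset S'$. Note that $h$ preserves both $S'$ and $P$.

Cut $S'$ into a disk along arcs missing $P$, and separate the points of $P$ from one another by further arcs with endpoints on $\partial S'$. Extend all of these arcs across $A$ by segments $\{s\}\times[0,1]$, which we call \emph{legs}. This gives a basis $\ba$ in which each arc has two legs, none of them at $s=0$. Choose $\bb$ so that its legs are small translates of those of $\ba$ in the positive $s$-direction. No base of a thin triangle then contains a point $(0,0)$. Every component of $S'\sm\ba$ contains a point of $P$. The same is true of $S'\sm\bb$, and hence of $S'\sm h(\bb)$.

\begin{lemma}\label{lem:fingers}
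After an isotopy of $h$ relative to $A\cup P$, each of the two sides of each arc $a_i\cap S'$ is adjacent, along some subarc, to a component of $S'\sm(\ba\cup h(\bb))$ which contains a point of $P$.
\end{lemma}

\begin{proof}
Cutting $S'$ along $\ba$ gives disks with one marked point each. In each disk, draw a path from the marked point to every copy of an arc $a_i$ in its boundary. Choose the paths so that, apart from their initial points, they are pairwise disjoint in $S'$ and miss $\partial S'$. In particular, the two paths arriving at $a_i$ end at different points.

The arcs $h(\bb)$ miss a neighborhood of $P$. A finger move along each path, directed away from $P$, therefore pushes all of its intersections with $h(\bb)$ off its far end. These moves are ambient isotopies supported in disjoint disks which miss $A\cup P$. After composing $h$ with them, $h(\bb)$ misses all of the paths, which proves the lemma.
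\end{proof}

Fix such an $h$, perturbed slightly so that $h(\bb)$ is transverse to $\ba$. Let $\cH$ and $\x$ be the diagram and generator determined by $\tau\circ h$ and $\ba$. From now on we identify $S_0$ with $S$. Then $\bz=P$, the $\alpha$-curves meet $S$ in $\ba$, and the $\beta$-curves meet $S'$ in $h(\bb)\cap S'$. Each annulus of $A$ is foliated by the \emph{spirals}
\[
\gamma_s(r)=\tau(s,r),\qquad 0\le r\le1,
\]
and the $\beta$-curves meet $A$ in the spirals starting at the feet of $\bb$; see Figure \ref{fig:annulus}. Call a spiral \emph{generic} if it does not start at a foot of $\ba$ or $\bb$. A generic spiral misses $\bbe$, and crosses each leg of $\ba$ in its annulus exactly once, in the direction of increasing $s$.

\begin{figure}[ht]
\begin{tikzpicture}
\begin{scope}
\clip (0,0) rectangle (8,3);
\foreach \u in {-6.6,-4.6,-2.6,-0.6,1.4,3.4,5.4,7.4}{\draw[blue] (\u,0)--++(8,3);}
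\end{scope}
\foreach \u in {1,3,5,7}{
  \draw[red,thick] (\u,0)--(\u,3);
  \draw[line width=2.5pt] (\u,0)--++(0.4,0);}
\draw (0,0)--(8,0) (0,3)--(8,3);
\draw[dotted] (0,0)--(0,3) (8,0)--(8,3);
\draw[dashed,thick] (0,0)--(8,3);
\draw[fill=white] (0,3) circle (2.2pt);
\draw[fill=white] (8,3) circle (2.2pt);
\node[left] at (-0.05,3) {$p_C$};
\node[right] at (8.05,3) {$p_C$};
\node[right] at (8.05,0) {$C$};
\node[above] at (4,3) {$S'$};
\foreach \u in {0.5,2.2,4.2,6.2,7.7}{\node[below] at (\u,0) {\small $0$};}
\end{tikzpicture}
\caption{An annulus of $A\subset S_0$, cut open along $s=0$, with $s$ increasing to the right. The legs of $\ba$ are vertical, the $\beta$-curves are slanted, and $\gamma_0$ is dashed. The bases of the thin triangles are bold; on the rest of $C$ the multiplicity is zero.}
\label{fig:annulus}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:domains}]
Let $D\ge0$ be as in the statement. The point $x_i$ does not lie in $S_0$, so (D1) gives:
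\begin{equation}\label{eq:once}
\text{along each arc $a_i\subset S_0$, the jump of $D$ changes value at most once.}\tag{$*$}
\end{equation}

\smallskip
\emph{Step 1: $D$ is nondecreasing along every generic spiral.}
Let $\ell$ be a leg of $a_i$, and give all of $a_i$ the coorientation which agrees with $\partial_s$ along $\ell$. Since $D\ge0$, the jump is nonnegative wherever $D$ vanishes on the negative side of $a_i$. This happens at the foot of $\ell$, by (D3). It also happens at some point of $a_i\cap S'$, by Lemma \ref{lem:fingers}, because $D$ vanishes at $\bz=P$. The leg $\ell$ lies between these two points, so by \eqref{eq:once} the jump is nonnegative all along $\ell$. This holds for every leg, and generic spirals cross the legs in the direction of increasing $s$ without meeting $\bbe$.

\smallskip
\emph{Step 2: $D$ vanishes on $S'$.}
In each annulus, the spiral $\gamma_0$ is generic. It starts at $(0,0)$, where $D=0$ by (D3), and it ends at the basepoint $p_C$. By Step 1, $D=0$ all along $\gamma_0$. Since $\gamma_0$ crosses every leg in its annulus, the jump across $a_i$ is zero at a point of each of its two legs. By \eqref{eq:once} it is zero between these points, and so on all of $a_i\cap S'$. Therefore $D$ is constant on each component of $S'\sm h(\bb)$. Each component contains a basepoint, so $D=0$ on $S'$.

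\smallskip
\emph{Step 3: $D$ vanishes everywhere.}
Every generic spiral ends in $S'$, so $D\le0$ along it by Steps 1 and 2. These spirals are dense in $A$ and $D\ge0$, so $D=0$ on $A$, and hence on $S_0$. In particular $D$ vanishes on the bases of the thin triangles, and so on the triangles themselves. By (D3), $D=0$ on $S_{1/2}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:binding} and Theorem \ref{thm:BVV}, the cycle $\x\in\widehat{CFK}(\cH)$ represents $\widehat t(B\cup K)$. If it were a boundary, it would also be a boundary in the quotient $\widetilde{CFK}(\cH)$. It would then appear there in the differential of some generator $\y$. By (D2), some Whitney disk from $\y$ to $\x$ would have a nonzero domain $D\ge0$ vanishing at all of the basepoints. This contradicts Theorem \ref{thm:domains}.
\end{proof}

\end{document}
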